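# Quantum electrodynamics near structured anisotropic slabs: Casimir-Polder shifts near patterned and disordered multilayers of graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberlein and Zietal have derived the photon propagator and the Casimir-Polder shift for a homogeneous slab whose optic axis is normal to its faces. We extend the theory to slabs whose permittivity tensor varies in all three directions, periodically or at random, with no restriction on contrast, smoothness or connectivity. For periodic slabs we prove upper and lower bounds on the ground-state shift that hold at every distance, have explicit constants, and require only the solution of an electrostatic problem. For periodic or random slabs with damped carriers we prove that the retarded $Z^{-4}$ tail is self-averaging and depends only on the dc sheet conductance tensor. We evaluate its coefficient, and that of the $Z^{-5}$ tail of an insulating slab. Applications to tilted, slit and strongly disordered graphene multilayers show that the anisotropy of a conductor can change the retarded shift at leading order.

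## I. Introduction

Eberlein and Zietal [1] have quantized the electromagnetic field near an absorbing anisotropic slab, modelled as a Huttner-Barnett dielectric [2]. With the matter oscillators integrated out, the propagator $D$ of the displacement field obeys the Dyson equation

$$D=D^{(0)}+D^{(0)}KD,\qquad K=\epsilon^{-1}-1. \tag{1}$$

We use units with $\hbar=c=\epsilon_0=1$. At imaginary frequency $i\xi$ the free propagator is $D^{(0)}=\Gamma-1$, where at wave vector $\mathbf Q$

$$\Gamma(\mathbf Q)=\frac{\xi^2+\mathbf Q\mathbf Q^T}{\xi^2+Q^2},\qquad 0\le\Gamma\le1. \tag{2}$$

Reference [1] solves Eq. (1) for a constant permittivity $\mathrm{diag}(\epsilon_\parallel,\epsilon_\parallel,\epsilon_\perp)$. At large distance $Z$, a conducting slab of thickness $L$ is found to give a $Z^{-4}$ shift governed by $L\sigma_\parallel$, and an insulating slab a $Z^{-5}$ shift.

Later work has covered stacks of uniform conducting planes [3] and a uniform plane with arbitrary conductivity tensor [4]. Less is known when the material varies along the surface. Cherroret *et al.* have studied dilute random dielectrics and the fluctuations above disordered metals [5]. Dean *et al.* [6] have justified an effective-medium description of the thermal Casimir force between randomly layered media, and asked whether it can be proved when the permittivity varies in all directions. Venkataram *et al.* [7] have bounded the Casimir-Polder force over all structures made of a given isotropic material. Since their bounds ignore the structure, they do not determine the force for any particular one.

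Here we answer the question of Ref. [6] in the setting of an atom and a slab at zero temperature, and for periodic slabs we bound the error. The slab occupies $-L<z<0$ and is surrounded by vacuum. Its susceptibility $\chi=\epsilon(\mathbf r,i\xi)-1$ is any measurable, real symmetric tensor with

$$0\le\chi(\mathbf r,\xi)\le\epsilon_{\max}(\xi)-1<\infty\qquad(\xi>0). \tag{3}$$

Holes and directions of zero response are allowed. Along the slab, $\chi$ is statistically homogeneous and ergodic. This includes stratified, periodic and disordered samples. We obtain three results.

1. For a periodic slab, the mean shift lies at every distance between two explicit integrals of the slab's electrostatic polarizability, Eqs. (22) and (30).
2. For any such slab with damped carriers, periodic or not, $Z^4\Delta E_g$ converges in mean square to a function of the dc sheet conductance tensor alone, Eqs. (35) and (36).
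3. For an insulating slab, $Z^5\Delta E_g$ converges in mean square to a linear function of the static polarizability, Eq. (38).

Replacing a thin structure by a sheet is an old idea in optics [8]. It has been justified for periodic dielectric layers in the limit of small period [9]. The positive scattering operator used below is familiar in Casimir physics [7,10], and the dual variational principles and weak-limit argument come from homogenization theory [11]. To our knowledge, the bounds in result 1 and the validity of results 2 and 3 for arbitrary microstructure are new.

## II. Photon propagator near structured anisotropic media

Write $A[P]=\langle P,AP\rangle$ for the quadratic form of an operator $A$. For $0\le A\le1$ define

$$T_A=\chi^{1/2}\left(1+\chi^{1/2}A\chi^{1/2}\right)^{-1}\chi^{1/2}. \tag{4}$$

Then $P=T_AE$ is the unique solution of $P=\chi(E-AP)$. Completing the square gives

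$$T_A[E]=\max_f\left\{2\,\mathrm{Re}\langle E,\chi^{1/2}f\rangle-\|f\|^2-A[\chi^{1/2}f]\right\}, \tag{5}$$

with $P=\chi^{1/2}f$ at the maximum. The operator inverted in Eq. (4) lies between $1$ and $\epsilon_{\max}$, so

$$\chi/\epsilon_{\max}\le T_A\le\chi. \tag{6}$$

The relation $T_\Gamma=\chi-\chi\Gamma T_\Gamma$ is equivalent to $K(1-D^{(0)}T_\Gamma)=-T_\Gamma$. Hence Eq. (1) is solved by

$$D=D^{(0)}-D^{(0)}T_\Gamma D^{(0)}. \tag{7}$$

We call a field *stationary* if it is translated along with the sample. An overbar denotes the ensemble average. For a periodic slab, these notions reduce to a periodic field and its cell average. Stationary fields in the slab form a Hilbert space with norm

$$\|P\|^2=\int_{-L}^0dz\,\overline{|P|^2}.$$

The lateral wave vector $\mathbf q=-i\nabla_\parallel$ is self-adjoint on this space, and functions of it are defined by the spectral theorem. By ergodicity, the $\mathbf q=0$ component of $P$ is $\bar P(z)$. We denote the orthogonal remainder by $\tilde P$.

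Both $\chi$ and $\Gamma$ preserve the form $e^{i\mathbf k\cdot\mathbf r_\parallel}P$ with $P$ stationary, so each $\mathbf k$ can be treated separately. Extending $P$ by zero outside the slab, we find that $\Gamma$ acts as the operator $\Gamma_k$ obtained from Eq. (2) by setting

$$\mathbf Q=(\mathbf k+\mathbf q,\,q_z). \tag{8}$$

We write $\Gamma_0$ for the electrostatic operator, which has $\mathbf k=0$ and $\xi=0$. It annihilates precisely those fields that are divergence-free and have no flux through the faces. On mean fields, $\Gamma_0[\bar P]=\|\bar P_z\|^2$.

### A. Exact reduction to a sheet

Let $\kappa=\sqrt{k^2+\xi^2}$, $y=\xi/\kappa$ and $\mathbf n=\mathbf k/\kappa$, so that $n^2+y^2=1$. We need two $2\times2$ matrices and one $2\times3$ matrix,

$$M=y^2+\mathbf n\mathbf n^T,\qquad G=\frac{\kappa}{2}M,\qquad V\mathbf v=\mathbf v_\parallel+i\mathbf n\,v_z. \tag{9}$$

Consider the mean field $\bar P$. Denote its in-plane components along and across $\mathbf k$ by $P_l$ and $P_t$. At each $q_z$, the numerator of Eq. (2) satisfies

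$$\xi^2|\bar P|^2+|kP_l+q_zP_z|^2=\xi^2|P_t|^2+|\kappa P_l+nq_zP_z|^2+y^2(\kappa^2+q_z^2)|P_z|^2. \tag{10}$$

We divide by $|\kappa+iq_z|^2$ and use

$$\kappa P_l+nq_zP_z=\kappa(P_l+inP_z)-in(\kappa+iq_z)P_z.$$

Parseval's theorem then gives $\Gamma_k[\bar P]=\int_{-\infty}^\infty|\mathbf u|^2dz$, where

$$\mathbf u=(0,\,-inP_z,\,yP_z)+\kappa\int_{-\infty}^z dz'\,e^{-\kappa(z-z')}\,(yP_t,\,P_l+inP_z,\,0)(z'). \tag{11}$$

The field $\mathbf u$ vanishes for $z<-L$. For $z>0$ it is proportional to $e^{-\kappa z}$, and this region contributes $(BP)^\dagger G(BP)$, with

$$BP=\int_{-L}^0dz\,e^{\kappa z}\,V\bar P(z).$$

We have therefore split $\Gamma_k$ exactly into two positive parts,

$$\Gamma_k=\Lambda+B^\dagger GB,\qquad \Lambda[P]=\Gamma_k[\tilde P]+\int_{-L}^0|\mathbf u|^2dz,\qquad 0\le\Lambda\le1. \tag{12}$$

The field $B^\dagger a=e^{\kappa z}(a,-i\mathbf n\cdot a)$ is the vacuum wave incident from above with tangential amplitude $a$. The polarization it induces obeys

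$$P=\chi\left[B^\dagger(a-GBP)-\Lambda P\right].$$

Solving this equation yields

$$P=T_\Lambda B^\dagger(1+GX)^{-1}a,\qquad X=BT_\Lambda B^\dagger, \tag{13}$$

and

$$BT_{\Gamma_k}B^\dagger=t(X)\equiv X(1+GX)^{-1}. \tag{14}$$

Thus the mean reflected propagator of any slab equals that of a sheet at $z=0$ with the $2\times2$ polarizability $X(\mathbf k,\xi)\ge0$. The reflection matrix for the tangential field is $-Gt(X)$.

The representation

$$a^\dagger t(X)a=\min_e\left\{e^\dagger Xe+(a-e)^\dagger G^{-1}(a-e)\right\} \tag{15}$$

shows that $t$ increases with $X$, and that

$$0\le t(X)\le G^{-1},\qquad t(X)\le X,\qquad t(\lambda X)\le\lambda\,t(X)\quad(\lambda\ge1). \tag{16}$$

### B. Photon propagator near a periodic slab

We now bound $X$ in terms of the real symmetric $3\times3$ matrix $\beta(\xi)$ defined, for constant vectors $\mathbf v$, by

$$\mathbf v^\dagger\beta\,\mathbf v=T_{\Gamma_0}[\mathbf v]. \tag{17}$$

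This is an electrostatic quantity: $\beta\mathbf v$ is the dipole moment per unit area that a uniform field $\mathbf v$ induces in a slab of permittivity $\epsilon(\mathbf r,i\xi)$.

Let $q_0$ be the length of the shortest nonzero reciprocal lattice vector, with $q_0=\infty$ for a stratified slab. Define

$$\ell=\max(L,\,2/q_0),\qquad \delta(\xi)=\ell\sqrt{\epsilon_{\max}(\xi)}. \tag{18}$$

The first step compares $\Lambda$ with $\Gamma_0$ and does not involve the material. The first term of Eq. (11) has norm $\|\bar P_z\|=\Gamma_0[\bar P]^{1/2}$. In the second term, the integral operator restricted to the slab has Hilbert-Schmidt norm at most $L/\sqrt2$. The vector it acts on has length at most $\sqrt2\,|\bar P|$. Hence, for any slab,

$$\left|\Lambda[\bar P]^{1/2}-\Gamma_0[\bar P]^{1/2}\right|\le\kappa L\|\bar P\|. \tag{19}$$

For the components with $\mathbf q\ne0$, let $(\nu_0,\boldsymbol\nu)$ be the unit four-vector along $(\xi,\mathbf Q)$. Equation (2) reads

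$$\mathbf v^\dagger\Gamma\mathbf v=\left|(\nu_0\mathbf v,\ \boldsymbol\nu\cdot\mathbf v)\right|^2.$$

The vector on the right is a linear function of $\nu$, of operator norm at most $|\mathbf v|$. The four-vectors $(\xi,\mathbf k+\mathbf q,q_z)$ and $(0,\mathbf q,q_z)$ are a distance $\kappa$ apart, and the second has length at least $q_0$. Their unit vectors therefore differ by at most $2\kappa/q_0$. Combining this with Eq. (19) by the triangle inequality gives

$$\left|\Lambda[P]^{1/2}-\Gamma_0[P]^{1/2}\right|\le\kappa\ell\|P\|. \tag{20}$$

Next put $P=\chi^{1/2}f$ with $\|f\|=1$. The two square roots in Eq. (20) then differ by at most $\kappa\delta$. Since $|d\ln(1+g^2)/dg|\le1$, the ratio $(1+\Lambda[P])/(1+\Gamma_0[P])$ lies between $e^{-\kappa\delta}$ and $e^{\kappa\delta}$. Inversion reverses inequalities between positive operators, so Eq. (4) gives

$$e^{-\kappa\delta}\,T_{\Gamma_0}\le T_\Lambda\le e^{\kappa\delta}\,T_{\Gamma_0}. \tag{21}$$

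It remains to remove the depth dependence of the incident wave. Set $E_\lambda=e^{\lambda(z+L/2)}\mathbf v$ and $h(\lambda)=T_{\Gamma_0}[E_\lambda]$. The Cauchy-Schwarz inequality and the two halves of Eq. (6) give

$$|h'|\le2\sqrt{h\;T_{\Gamma_0}[(z+L/2)E_\lambda]}\le L\sqrt{h\;\chi[E_\lambda]}\le\delta\,h.$$

Thus $h(\kappa)$ lies between $e^{-\kappa\delta}h(0)$ and $e^{\kappa\delta}h(0)$. For $\mathbf v=V^\dagger a$ we have $T_{\Gamma_0}[B^\dagger a]=e^{-\kappa L}h(\kappa)$ and $h(0)=a^\dagger V\beta V^\dagger a$. Together with Eq. (21), this proves

$$\boxed{\,e^{-2\kappa\delta}\,Y\le X\le e^{2\kappa\delta}\,Y,\qquad Y=e^{-\kappa L}\,V\beta(\xi)V^\dagger\,} \tag{22}$$

for all $\mathbf k$ and all $\xi>0$. No parameter has been assumed small.

The power of $\epsilon_{\max}$ in Eq. (22) cannot be lowered. For the homogeneous slab with $\epsilon_\perp=1$, the TM reflection coefficient of Ref. [1] gives

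$$\frac{X_{ll}}{Y_{ll}}=\frac{e^{\kappa L}\tanh\kappa\delta}{\kappa\delta+\kappa L\tanh\kappa\delta}.$$

As $\epsilon_\parallel\to\infty$ at fixed $\kappa\delta$, this tends to $\tanh(\kappa\delta)/\kappa\delta<1$. A bound with a lower power would force the limit to be $1$.

### C. Long-wavelength limit for periodic or random slabs

We now drop periodicity and assume that the carriers are damped, in the sense that

$$\frac{\sigma(\mathbf r)}{1+\xi\tau}\le\xi\chi(\mathbf r,\xi)\le\sigma(\mathbf r)+\xi(\epsilon_b-1),\qquad 0\le\sigma(\mathbf r)\le\sigma_{\max}, \tag{23}$$

for some constants $\tau$, $\epsilon_b$ and $\sigma_{\max}$. Here $\sigma$ is the local dc conductivity tensor, which may be singular or zero. The condition holds for any sum of Drude and Lorentz terms with bounded relaxation times, dc conductivity and static bound-charge susceptibility. We may take $\epsilon_{\max}=\epsilon_b+\sigma_{\max}/\xi$.

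Let $\mathcal N$ be the closed space of fields $f$ with $\Gamma_0\sigma^{1/2}f=0$, so that $\sigma^{1/2}f$ is a steady current confined to the slab. The dc sheet conductance $\Sigma$ is defined, for constant in-plane fields $a$, by

$$a^\dagger\Sigma a=\inf_\phi\,\sigma[a+\nabla\phi]=\max_{f\in\mathcal N}\left\{2\,\mathrm{Re}\langle a,\sigma^{1/2}f\rangle-\|f\|^2\right\}, \tag{24}$$

where $\phi$ runs over stationary potentials. These are the principles of Dirichlet and Thomson. They agree because $\mathcal N$ is the orthogonal complement of the fields $\sigma^{1/2}\nabla\phi$. Both equal $\|f_a\|^2$, where $f_a$ is the projection of $\sigma^{1/2}a$ onto $\mathcal N$. The dc current is $J_a=\sigma^{1/2}f_a$.

We shall show that, as $\kappa\to0$ with $\mathbf n$ and $y>0$ fixed,

$$\xi X\to\Sigma,\qquad \|\xi T_\Lambda B^\dagger a-J_a\|\to0. \tag{25}$$

Put $S=(\xi\chi)^{1/2}$, which tends uniformly to $\sigma^{1/2}$. Rescaling $f$ in Eq. (5) shows that $\xi a^\dagger Xa$ is the maximum of

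$$\Phi(f)=2\,\mathrm{Re}\langle B^\dagger a,Sf\rangle-\|f\|^2-\xi^{-1}\Lambda[Sf].$$

The maximizer $f_*$ satisfies $Sf_*=\xi T_\Lambda B^\dagger a$.

Two preliminary facts are needed. First, every steady current has $\bar J_z=0$, so $\langle V^\dagger a,J\rangle=\langle a,J\rangle$, and $B^\dagger a\to V^\dagger a$ in norm. Second, $\Lambda P\to\Gamma_0P$ in norm for every fixed $P$. This holds because the bounded multiplier (2) converges for all $q_z\neq0$, while $\|B^\dagger GB\|\le\kappa L$.

*Lower bound.* By the first inequality in Eq. (23), the field $g=S^{+}\sigma^{1/2}f_a$, with $S^+$ the pseudoinverse, satisfies

$$Sg=J_a,\qquad \|g\|^2\le(1+\xi\tau)\|f_a\|^2.$$

Because $J_a$ is divergence-free, the numerator of Eq. (2) contributes at most $\kappa^2|J_a(\mathbf q,q_z)|^2$. Also, $|J_a(\mathbf q,q_z)|^2\le L\int dz\,|J_a(\mathbf q,z)|^2$. We integrate over $q_z$ for the fluctuating part and use Eq. (19) for the mean. With $\kappa_q=\sqrt{\xi^2+|\mathbf k+\mathbf q|^2}$, the result is

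$$\xi^{-1}\Lambda[J_a]\le\frac{\kappa L^2}{y}\|\bar J_a\|^2+\frac{L}{2y}\left\langle\tilde J_a,\frac{\kappa}{\kappa_q}\tilde J_a\right\rangle. \tag{26}$$

The ratio $\kappa/\kappa_q$ is at most $1/y$ and tends to zero for each $\mathbf q\ne0$. The right-hand side therefore vanishes in the limit, by dominated convergence. Hence $\liminf\Phi(g)\ge a^\dagger\Sigma a$.

*Upper bound.* At the maximum,

$$\|f_*\|^2+\xi^{-1}\Lambda[Sf_*]=\Phi(f_*)\le\|SB^\dagger a\|^2,$$

which stays bounded. Every sequence $\kappa\to0$ therefore has a subsequence on which $f_*$ converges weakly to some $f$. Moreover, $\|\Lambda Sf_*\|^2\le\Lambda[Sf_*]\to0$. For any $P$ it follows that

$$\langle P,\Gamma_0\sigma^{1/2}f\rangle=\lim\langle S\Lambda P,f_*\rangle=0,$$

so $f\in\mathcal N$. The norm cannot increase in a weak limit, and therefore

$$\limsup\Phi(f_*)\le2\,\mathrm{Re}\langle a,\sigma^{1/2}f\rangle-\|f\|^2\le a^\dagger\Sigma a.$$

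Since $\Phi(g)\le\Phi(f_*)$, both tend to $a^\dagger\Sigma a$. This proves the first part of Eq. (25). The second follows from $\|f_*-g\|^2\le\Phi(f_*)-\Phi(g)$.

For an insulator, we assume that $\sigma=0$ and that $\chi(\mathbf r,\xi)$ has a pointwise static limit. The operator inverted in Eq. (4) then converges strongly and is bounded below by $1$, so its inverse converges strongly too. Consequently $T_\Lambda B^\dagger a$ converges in norm, and

$$X\to V\beta(0)V^\dagger. \tag{27}$$

## III. Atom-slab interaction and energy-level shifts

Place the atom at height $Z$ above the upper face. Let $\omega_{mg}>0$ be its transition frequencies and $\boldsymbol\mu_{mg}$ its dipole matrix elements, taken real. To second order in the dipole coupling, the ground-state shift is [1,12]

$$\Delta E_g=\frac1\pi\sum_m\int_0^\infty d\xi\,\frac{\omega_{mg}}{\xi^2+\omega_{mg}^2}\,\boldsymbol\mu_{mg}\cdot D^{(r)}(\mathbf R,\mathbf R;i\xi)\,\boldsymbol\mu_{mg},$$

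where $D^{(r)}=D-D^{(0)}$. For a unit dipole $\boldsymbol\mu$, Eq. (7) gives

$$W\equiv-\boldsymbol\mu\cdot D^{(r)}\boldsymbol\mu=\int d^3r\,E_0\cdot T_\Gamma E_0,$$

with $E_0$ the vacuum field of the dipole. In the normalization of Ref. [1] we write

$$\Delta E_g=-\frac{1}{8\pi^2Z^4}\sum_m\frac{\boldsymbol\mu_{mg}\cdot F\boldsymbol\mu_{mg}}{\omega_{mg}},\qquad \boldsymbol\mu\cdot F\boldsymbol\mu=8\pi Z^4\int_0^\infty\frac{W\,d\xi}{1+\xi^2/\omega_{mg}^2}. \tag{28}$$

For a perfect mirror, $F$ tends to $1/2$ at large distance.

Inside the slab, the lateral Fourier transform of $E_0$ follows from Eq. (2):

$$\hat E_0(\mathbf k)=B^\dagger a,\qquad a=-\frac\kappa2e^{-\kappa Z}\mathbf d,\qquad \mathbf d=M\boldsymbol\mu_\parallel-i\mathbf n\mu_z.$$

Equation (14) then gives $\bar W=\int d^2k\,a^\dagger t(X)a/(2\pi)^2$. Let $\varphi$ be the azimuth of $\mathbf k$, and abbreviate $\int d\Omega=\int_0^1dy\int_0^{2\pi}d\varphi/2\pi$. We obtain the exact formula

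$$\boldsymbol\mu\cdot\bar F\boldsymbol\mu=Z^4\int_0^\infty d\kappa\,\kappa^4e^{-2\kappa Z}\int d\Omega\,\frac{\mathbf d^\dagger t(X)\,\mathbf d}{1+\kappa^2y^2/\omega_{mg}^2}. \tag{29}$$

By Eq. (16), the numerator obeys the perfect-mirror bound

$$0\le\mathbf d^\dagger t\,\mathbf d\le\frac2\kappa\left(\boldsymbol\mu_\parallel\cdot M\boldsymbol\mu_\parallel+n^2\mu_z^2\right)\le\frac2\kappa.$$

## IV. Casimir-Polder shifts near a periodic slab

### A. Ground-state shifts at arbitrary distance

Let $F_0$ and $F_\pm$ be given by Eq. (29) with $X$ replaced by $Y$ and by $e^{\pm2\kappa\delta}Y$, respectively. Since $t$ is increasing, Eq. (22) yields

$$\boxed{\,F_-\le\bar F\le F_+\quad\text{for every }Z>0.\,} \tag{30}$$

The mean shift depends on $Z$ only through $e^{-2\kappa Z}$, and the inequalities hold under the integral. The same substitutions therefore bound the mean force, which is never repulsive.

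The bounds have a geometrical interpretation. Equations (16) and (22) imply

$$e^{-2\kappa\delta}t(Y)\le t(X)\le e^{2\kappa\delta}t(Y).$$

If $W_0$ denotes $\bar W$ for the sheet $Y$, then for $Z>\delta(\xi)$

$$W_0(Z+\delta)\le\bar W(Z)\le W_0(Z-\delta). \tag{31}$$

At each frequency, everything omitted from the electrostatic polarizability has no more effect than moving the sheet by $\delta(\xi)$.

The same inequalities and the perfect-mirror bound give

$$\left|\mathbf d^\dagger[t(X)-t(Y)]\mathbf d\right|\le\left(1-e^{-2\kappa\delta}\right)\frac2\kappa\le4\delta.$$

Under condition (23), $\delta\le\ell\,(\sqrt{\epsilon_b}+\sqrt{\sigma_{\max}/\kappa y})$. Inserting this into Eq. (29) and replacing the denominator by $1$, we find

$$\|\bar F-F_0\|\le\frac{3\ell\sqrt{\epsilon_b}}{Z}+\frac{105}{32}\sqrt{\frac\pi2}\;\ell\sqrt{\frac{\sigma_{\max}}{Z}}. \tag{32}$$

The dependence on the atom's lateral position is exponentially small. Appendix A shows that

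$$\|F-\bar F\|\le12\sum_{\mathbf q\neq0}e^{-|\mathbf q|Z/2}, \tag{33}$$

where the sum runs over the reciprocal lattice.

### B. Nonretarded limit

Neglecting retardation amounts to setting $\kappa=k$ and $y=0$ while keeping $\chi(\xi)$ fixed. Equation (22) survives this limit, because its proof does not use the frequency dependence of $\chi$. The shift becomes

$$\overline{\Delta E}_g=-\frac1{4\pi^2}\sum_m\int_0^\infty\frac{\omega_{mg}\,d\xi}{\xi^2+\omega_{mg}^2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\left[(\hat{\mathbf k}\cdot\boldsymbol\mu_{mg})^2+(\mu^z_{mg})^2\right]I,$$

$$I=\int_0^\infty dk\,k^2e^{-2kZ}\,\frac{kX_{ll}}{2+kX_{ll}}.$$

For the sheet $Y$, the last integral is

$$I_0=\int_0^\infty dk\,\frac{b\,k^3e^{-2kZ}}{2e^{kL}+bk},\qquad b=\hat{\mathbf k}\cdot\beta\hat{\mathbf k}+\beta_{zz}.$$

Rescaling $k$ by $Z$ shows that $Z^4I_0$ increases with $Z$. For $Z>\delta$, the argument leading to Eq. (31) therefore gives the relative bound

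$$(1+\delta/Z)^{-4}\,I_0\le I\le(1-\delta/Z)^{-4}\,I_0. \tag{34}$$

The crossover of $I_0$ from $Z^{-3}$ to $Z^{-4}$ occurs at $Z\sim b$, which can be as large as $L\epsilon_{\max}$. The bound is already accurate for $Z\gg\ell\sqrt{\epsilon_{\max}}$, so it controls the crossover whenever $b\gg\delta$.

## V. Casimir-Polder shifts far from a periodic or disordered slab

### A. Retarded limit for conductors

Assume Eq. (23) and put $s=\Sigma/2$. By Eqs. (14) and (25), $\kappa\,t(X)\to2s(y+Ms)^{-1}$. We substitute $\kappa=x/Z$ in Eq. (29). The perfect-mirror bound permits the limit $Z\to\infty$ to be taken under the integral, and gives $\bar F\to F^\infty$, where

$$\boxed{\,\boldsymbol\mu\cdot F^\infty\boldsymbol\mu=\frac34\int d\Omega\;\mathbf d^\dagger s\,(y+Ms)^{-1}\mathbf d.\,} \tag{35}$$

Appendix A shows that the variance of $F$ tends to zero. Hence $F\to F^\infty$ in mean square, and the law applies to individual samples.

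The right-hand side is the retarded shift for an ideal uniform plane [4]. We have proved that every slab in our class has this limit, and that the conductance to be inserted is the one defined by Eq. (24).

Let $s_1$ and $s_2$ be the eigenvalues of $s$, and define

$$A_1=(s_1+y)(1+s_2y),\qquad A_2=(s_2+y)(1+s_1y),\qquad w_j=\frac{\sqrt{A_j}}{\sqrt{A_1}+\sqrt{A_2}}.$$

The tensor $F^\infty$ is diagonal in the principal axes of $\Sigma$. The azimuthal integration in Appendix B gives

$$
\begin{aligned}
F^\infty_{11}&=\frac12-\frac34\int_0^1dy\left[\frac{w_1\,y}{s_1+y}+\frac{w_2\,y^2}{1+s_1y}\right],\\
F^\infty_{zz}&=\frac34\int_0^1dy\,(1-y^2)\left[\frac{w_1s_1}{s_1+y}+\frac{w_2s_2}{s_2+y}\right].
\end{aligned}\tag{36}
$$

The component $F_{22}^\infty$ follows by exchanging the indices 1 and 2. In particular, a $Z^{-4}$ tail is present if and only if $\Sigma\ne0$.

For $s_1=s_2=s$, the quantity $\frac23\mathrm{tr}\,F^\infty$ is the reduction factor of Ref. [3]. With $s=L\sigma_\parallel/2$, we recover $F^\parallel$ of Ref. [1] and find

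$$F^\perp=\frac{3s}{4}\left[s-\frac12+(1-s^2)\ln\left(1+\frac1s\right)\right]. \tag{37}$$

Accordingly, the factor $1-L^2\sigma_\parallel^2$ printed in the arXiv version of Ref. [1] should read $1-L^2\sigma_\parallel^2/4$.

### B. Retarded limit for insulators

For an insulator, $t(X)\le X\le2L\epsilon_b$. Equation (27) and dominated convergence give

$$Z\,\boldsymbol\mu\cdot\bar F\boldsymbol\mu\to\frac34\int d\Omega\,\mathbf d^\dagger V\beta(0)V^\dagger\mathbf d.$$

Appendix A shows that the variance of $ZF$ also vanishes. Using the moments in Appendix B, we obtain the mean-square limits

$$
\begin{aligned}
20ZF_{ij}&\to7\beta_{ij}+(\beta_{11}+\beta_{22}+5\beta_{zz})\,\delta_{ij},\\
20ZF_{zz}&\to5(\beta_{11}+\beta_{22})+8\beta_{zz},\\
20ZF_{iz}&\to-\beta_{iz},
\end{aligned}\tag{38}
$$

where $i,j\in\{1,2\}$ and $\beta=\beta(0)$. The dielectric result of Ref. [1] is the special case $\beta=L\,\mathrm{diag}(\epsilon_\parallel-1,\ \epsilon_\parallel-1,\ 1-1/\epsilon_\perp)$.

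### C. Examples

*Stratified slabs.* If the response depends only on $z$, Eqs. (17) and (24) can be solved at each depth:

$$\beta=\int dz\left(\chi-\frac{\chi\hat{\mathbf z}\hat{\mathbf z}^T\chi}{\epsilon_{zz}}\right),\qquad \Sigma_{ij}=\int dz\left(\sigma_{ij}-\frac{\sigma_{iz}\sigma_{zj}}{\sigma_{zz}}\right). \tag{39}$$

The last fraction is omitted where $\sigma_{zz}=0$. All our results are then explicit, with $\ell=L$, for any depth profile and any orientation of the principal axes.

*Tilted graphite.* If the layers make an angle $\theta$ with the faces, Eq. (39) gives

$$\Sigma_{11}=L\sigma_\parallel,\qquad \Sigma_{22}=\frac{L\sigma_\parallel\sigma_\perp}{\sigma_\parallel\sin^2\theta+\sigma_\perp\cos^2\theta}. \tag{40}$$

The interlayer conductivity now enters at leading order. Its absence from the retarded shift in Ref. [1] is special to $\theta=0$. For $\sigma_\perp\ll\sigma_\parallel$, a tilt of only $\theta\approx\sqrt{\sigma_\perp/\sigma_\parallel}$ halves $\Sigma_{22}$.

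In the model with $\sigma_\perp=0$, any nonzero tilt gives $s_2=0$. If we then let $s_1\to\infty$, we have $w_1\to1/(1+y)$, and Eq. (36) gives

$$F^\infty\to\mathrm{diag}\left(\tfrac12,\tfrac18,\tfrac38\right). \tag{41}$$

For an isotropic atom this is two thirds of the untilted value.

*Slit multilayers.* Periodic parallel slits that leave an area fraction $p$ give $\Sigma=\mathrm{diag}(pL\sigma_\parallel,0)$. A second, crossing family of slits gives $\Sigma=0$ and removes the $Z^{-4}$ tail, however narrow the slits are. As in the previous example, the limit $Z\to\infty$ is taken at fixed geometry.

*Strong disorder.* Let the in-plane conductivity of an untilted multilayer take two positive values $\sigma_1$ and $\sigma_2$ on random domains extending through its thickness. If the two sets of domains are statistically isotropic and interchangeable, Dykhne's theorem [13] gives the effective conductivity $\sqrt{\sigma_1\sigma_2}$. The tail is then exactly Eq. (36) with $s_1=s_2=L\sqrt{\sigma_1\sigma_2}/2$, for any ratio $\sigma_1/\sigma_2$.

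## VI. Summary and conclusions

The mean reflected propagator of a structured anisotropic slab is exactly that of a polarizable sheet. For periodic slabs, the polarizability of this sheet agrees with an electrostatic expression to within the factors $e^{\pm2\kappa\delta}$, which bounds the Casimir-Polder shift at every distance. For periodic and random slabs alike, the retarded tail is determined by the dc sheet conductance or, for insulators, by the static polarizability. The retarded laws of Ref. [1] for lossy and insulating slabs are the homogeneous, untilted cases.

We have assumed a free-standing, nonmagnetic slab with local and reciprocal response, and a ground-state atom at zero temperature. The bounds remain valid for $Z\lesssim\delta$ and for undamped carriers, but need not be close together there. For random slabs we have proved convergence without a rate.

## Appendix A: Lateral fluctuations of the shift

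Let $P_k=T_{\Gamma_k}\hat E_0(\mathbf k)$. As a function of the atom's lateral position, $W$ is the stationary field

$$W=\int\frac{d^2k}{(2\pi)^2}\int_{-L}^0dz\;\hat E_0(\mathbf k+\mathbf q,z)^\dagger P_k(z), \tag{A1}$$

where $\mathbf q$ acts on $P_k$. The fluctuation $W-\bar W$ is obtained by replacing $P_k$ with $\tilde P_k$.

*Periodic slabs.* For each $\mathbf k$, the $\mathbf q$th Fourier coefficient in Eq. (A1) is the matrix element of $T_{\Gamma_k}$ between $e^{i\mathbf q\cdot\mathbf r_\parallel}\hat E_0(\mathbf k+\mathbf q)$ and $\hat E_0(\mathbf k)$. The two diagonal elements obey the perfect-mirror bound, at $\mathbf k+\mathbf q$ and at $\mathbf k$ respectively. By positivity, the off-diagonal element is at most

$$\tfrac12\sqrt{\kappa\kappa_q}\;e^{-(\kappa+\kappa_q)Z}.$$

Since $\kappa+\kappa_q\ge|\mathbf q|$, the Cauchy-Schwarz inequality in $\mathbf k$ gives

$$|W-\bar W|\le\sum_{\mathbf q\ne0}e^{-|\mathbf q|Z/2}\int\frac{d^2k}{(2\pi)^2}\,\frac\kappa2\,e^{-\kappa Z}.$$

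Substitution into Eq. (28) yields Eq. (33).

*Random slabs.* We use $|\hat E_0(\mathbf k+\mathbf q,z)|\le\kappa_qe^{-\kappa_qZ}$ and Minkowski's integral inequality. With $x=\kappa Z$,

$$\left[\mathrm{Var}(\boldsymbol\mu\cdot F\boldsymbol\mu)\right]^{1/2}\le4\sqrt L\int_0^\infty dx\,x^2\int d\Omega\,\left\|Z\kappa_qe^{-Z\kappa_q}\tilde P_k\right\|. \tag{A2}$$

Fix $x$, $y$ and $\varphi$, and let $Z\to\infty$. The vector $a/\xi=-e^{-x}\mathbf d/2y$ is constant, so Eqs. (13) and (25) show that $P_k$ converges in norm. The multiplier $Z\kappa_qe^{-Z\kappa_q}$ is bounded by $1$ and tends to zero for every $\mathbf q\ne0$. The integrand of Eq. (A2) therefore tends to zero.

At the maximum in Eq. (5), $\|f\|^2\le T_A[E]$. Hence

$$\|P_k\|^2\le\epsilon_{\max}\,a^\dagger t\,a\le\tfrac12\left(\epsilon_b\,x/Z+\sigma_{\max}/y\right)e^{-2x}.$$

The square root of this bound is integrable in Eq. (A2), uniformly for large $Z$. Dominated convergence shows that the variance vanishes.

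For an insulator, $ZP_k$ converges in norm and satisfies $\|ZP_k\|\le\epsilon_b\sqrt L\,xe^{-x}$. The same argument then applies to $ZF$.

## Appendix B: Angular integrals

In the principal axes of $s$, we have $\det M=y^2$ and

$$\det(y+Ms)=y\Delta,\qquad \Delta=A_1\cos^2\varphi+A_2\sin^2\varphi.$$

Therefore

$$N\equiv s(y+Ms)^{-1}=\frac{s+ys_1s_2M^{-1}}{\Delta}.$$

Since $N$ is real and symmetric, the terms mixing $\boldsymbol\mu_\parallel$ and $\mu_z$ in Eq. (35) cancel. The element $(MNM)_{12}$ is odd in $\varphi$ and integrates to zero. The remaining elements are

$$\mathbf n\cdot N\mathbf n=(1-y^2)\,\frac{s_1(1+s_2y)\cos^2\varphi+s_2(1+s_1y)\sin^2\varphi}{\Delta},$$

$$(MNM)_{11}=M_{11}-\frac{y(1+s_2y)\cos^2\varphi+y^2(s_2+y)\sin^2\varphi}{\Delta}.$$

The azimuthal averages of $\cos^2\varphi/\Delta$ and $\sin^2\varphi/\Delta$ are $w_1/A_1$ and $w_2/A_2$. Together with $\int d\Omega\,M_{11}=2/3$, these give Eq. (36).

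For insulators we use

$$V^\dagger\mathbf d=(M\boldsymbol\mu_\parallel,\,-n^2\mu_z)-i\,(\mathbf n\mu_z,\ \mathbf n\cdot\boldsymbol\mu_\parallel).$$

Under $d\Omega$, the vector $(\mathbf n,y)$ is uniformly distributed on a unit hemisphere, so

$$\int d\Omega\,n_in_j=\frac{\delta_{ij}}3,\qquad \int d\Omega\,y^4=\frac15,\qquad \int d\Omega\,y^2n_in_j=\frac{\delta_{ij}}{15},$$

$$\int d\Omega\,n_in_jn_kn_l=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{15}.$$

Evaluating $\beta$ on the real and imaginary parts of $V^\dagger\mathbf d$ and adding the results gives Eq. (38).

## References

[1] C. Eberlein and R. Zietal, Phys. Rev. A **86**, 062507 (2012); arXiv:1209.3288.

[2] B. Huttner and S. M. Barnett, Phys. Rev. A **46**, 4306 (1992).

[3] N. Khusnutdinov, R. Kashapov, and L. M. Woods, *The Casimir-Polder effect for a stack of conductive planes*, arXiv:1602.08443.

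[4] M. Antezza, I. Fialkovsky, and N. Khusnutdinov, *Casimir-Polder force and torque for anisotropic molecules close to conducting planes and their effects on CO₂*, arXiv:2009.14769.

[5] N. Cherroret, R. Guérout, A. Lambrecht, and S. Reynaud, arXiv:1412.0584 and arXiv:1507.08942; N. Cherroret, P.-P. Crépin, R. Guérout, A. Lambrecht, and S. Reynaud, arXiv:1701.01228.

[6] D. S. Dean, R. R. Horgan, A. Naji, and R. Podgornik, *The effects of dielectric disorder on van der Waals interactions in slab geometries*, arXiv:0907.3113.

[7] P. S. Venkataram, S. Molesky, P. Chao, and A. W. Rodriguez, *Fundamental limits to attractive and repulsive Casimir-Polder forces*, arXiv:1911.10295.

[8] D. Bedeaux and J. Vlieger, *Optical Properties of Surfaces* (Imperial College Press, London, 2002).

[9] B. Delourme, H. Haddar, and P. Joly, Math. Models Methods Appl. Sci. **23**, 2433 (2013).

[10] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).

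[11] V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, Berlin, 1994).

[12] J. M. Wylie and J. E. Sipe, Phys. Rev. A **30**, 1185 (1984); **32**, 2030 (1985).

[13] A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).
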